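\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\renewcommand\L{\operatorname{L}}
\newcommand\RS{\mathrm{RS}}
\newcommand\Pto{\overset{\mathrm{P}}{\longrightarrow}}
\newcommand\eps{\varepsilon}

\title[The width of the Pareto record frontier]
{The Width of the Pareto Record Frontier by Union Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_n$ be the Pareto record frontier of $n$ independent points of $\mathbb R^d$ with independent Exponential$(1)$ coordinates, and let $W_n$ be the difference between the largest and smallest coordinate sums on $F_n$. A theorem of Fill and Naiman states that $W_n/\ln\ln n \to d-1$ in probability and that, for $d \geq 2$, the limit points of this sequence almost surely make up the interval $[d-1,d]$. We give a short proof from union bounds and the Borel--Cantelli lemmas.

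We also prove their companion theorem for the width at the time $T_m$ of the $m$th record, with no appeal to variance asymptotics or central limit theorems for record counts. For every $d \geq 2$, the argument identifies the set of limit points of $W_{T_m}/\ln m$ as $[1-d^{-1},1]$.
\end{abstract}

\maketitle

\section{Introduction, background, and main results}\label{S:intro}

Accounts of univariate and multivariate records can be found in \cite{ABN} and \cite{HT}, respectively. Bai et al.~\cite{BDHT} observed that the maxima of a large sample with independent exponential coordinates lie mostly in a thin slab, and Fill and Naiman~\cite{FN} determined the thickness of the slab that contains the whole record frontier. The present paper gives a simpler, self-contained proof of their theorem. Statement numbers in citations of~\cite{FN} refer to the version of January 2019.

{\bf Notation:\ }As in~\cite{FN}, $\L$ stands for $\ln$, $\L_k$ for its $k$th iterate, and $x_+$ for $x_1+\dots+x_d$. The coordinatewise maximum of $x$ and $y$ is $x \vee y$. Limit points are taken in $[-\infty,\infty]$. The dimension $d \geq 1$ is fixed, and implied constants may depend on it.

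\subsection{Records and the record-setting region}

Let $X, X^{(1)}, X^{(2)},\dots$ be independent vectors in $(0,\infty)^d$, each with independent Exponential$(1)$ coordinates. We say that $y$ \emph{dominates} $x$, and write $x \prec y$, if $x_j<y_j$ for all~$j$; the relation $x \leq y$ is also understood coordinatewise. Thus
\begin{equation}\label{orthant}
\P(x \prec X)=e^{-x_+}, \qquad x \geq 0.
\end{equation}

\begin{definition}
(a)~An observation is a \emph{record} if no earlier observation dominates it. Let $R_n$ be the number of records among the first $n$ observations, and let $T_m := \min\{n: R_n=m\}$.

(b)~The \emph{dominated region} and the \emph{record-setting region} at time $n$ are
\[
D_n:=\{x \geq 0: x \prec X^{(i)} \text{ for some } i \leq n\}, \qquad
\RS_n:=[0,\infty)^d \setminus D_n.
\]
\end{definition}

\subsection{The frontier and its width}

\begin{definition}
For $n \geq 1$, the \emph{frontier} $F_n$ is the boundary of $\RS_n$ relative to $[0,\infty)^d$. Put
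\[
F_n^+:=\max_{x \in F_n} x_+, \qquad F_n^-:=\min_{x \in F_n} x_+, \qquad W_n:=F_n^+-F_n^-.
\]
We call $W_n$ the \emph{width} of the frontier.
\end{definition}

Two elementary lemmas, both present in some form in~\cite{FN}, will be used throughout.

\begin{lemma}[\underline{formulas for $F_n^\pm$}]\label{L:formulas}
We have
\[
F_n^+=\max_{i \leq n} X^{(i)}_+ \qquad\text{and}\qquad F_n^-=\min_{x \in \RS_n} x_+.
\]
In particular, both are nondecreasing in $n$.
\end{lemma}

\begin{proof}
The set $\RS_n$ is closed, so $F_n=\RS_n \cap \overline{D_n}$, where $\overline{D_n}$ is the union of the boxes $\{0 \leq x \leq X^{(i)}\}$, $i \leq n$. An observation with the largest sum maximizes $x_+$ over these boxes and is undominated, which gives the first formula. If $x$ minimizes $x_+$ over $\RS_n$, then $x \neq 0$ and $tx \in D_n$ for $0 \leq t<1$. Hence $x \in F_n$, which gives the second.
\end{proof}

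Call a sequence of events $E_n$ \emph{rare} if $\P(E_n)=O((\L n)^{-a})$ for some $a>1$.

\begin{lemma}[\underline{dyadic blocking}]\label{L:dyadic}
Let $(Z_n)$ be a nondecreasing random sequence, and let $(u_n)$ be a deterministic sequence whose oscillation over $2^j \leq n \leq 2^{j+1}$ is bounded in $j$. If the events $\{Z_n>u_n\}$ are rare, then $Z_n \leq u_n+O(1)$ a.s. If the events $\{Z_n \leq u_n\}$ are rare, then $Z_n \geq u_n-O(1)$ a.s.
\end{lemma}

\begin{proof}
By the first Borel--Cantelli lemma, rare events almost surely occur for only finitely many powers of~$2$. For $2^j \leq n \leq 2^{j+1}$, use $Z_{2^j} \leq Z_n \leq Z_{2^{j+1}}$.
\end{proof}

Our boundaries will usually be
\[
b_n(c):=\L n+c\L_2 n, \qquad\text{for which}\qquad n e^{-b_n(c)}=(\L n)^{-c}.
\]

\subsection{Main results}

The width theorem is the difference of two statements, one for each side of the frontier. The first is classical.

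\begin{theorem}[Kiefer~\cite{Kiefer}]\label{T:+}
Let $U_n:=(F_n^+-\L n)/\L_2 n$.
\smallskip

{\rm (a)~\underline{Typical behavior of $F^+$}:} $U_n \Pto d-1$.
\smallskip

{\rm (b)~\underline{Almost sure behavior of $F^+$}:} With probability one, the set of limit points of $(U_n)$ is $[d-1,d]$.
\end{theorem}

\begin{theorem}[{\cite[Cor.~1.13]{FN}}]\label{T:-}
If $d \geq 2$, then $(F_n^--\L n)/\L_2 n \to 0$ a.s.
\end{theorem}

When $d=1$ we have $F_n^-=F_n^+$ and $W_n=0$. Subtraction therefore gives the main theorem, together with $F_n^+ \sim \L n \sim F_n^-$ a.s.\ for all $d \geq 1$.

\begin{theorem}[{\cite[Thm.~1.14 and Rem.~1.15(b)]{FN}}]\label{T:W}
\
\smallskip

{\rm (a)~\underline{Typical behavior of $W$}:} For every $d \geq 1$,
\[
\frac{W_n}{\L_2 n} \Pto d-1.
\]

{\rm (b)~\underline{Almost sure behavior of $W$}:} For $d \geq 2$, the set of limit points of $W_n/\L_2 n$ is almost surely $[d-1,d]$. In particular,
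\[
\liminf \frac{W_n}{\L_2 n}=d-1 \quad\text{and}\quad \limsup \frac{W_n}{\L_2 n}=d \quad\text{a.s.}
\]
\end{theorem}

The difficulty lies in Theorem~\ref{T:-}, and that is where our proof differs from the earlier ones.

\begin{remark}[earlier work]\label{R:earlier}
(a)~In~\cite{FN}, the lower bound on $F_n^-$ comes from a union bound over a rescaled lattice on a hyperplane. We keep that idea, but simply round up to $\mathbb Z^d$. The upper bound there passes through a bound on the width, an almost sure lower bound on the number of undominated observations, and a theorem of Kiefer on the $m$th largest order statistic. We replace these three steps by one union bound, which involves a fixed number of points on a line segment (Proposition~\ref{P:upper}).

(b)~Fill, Naiman, and Sun~\cite{FNS} proved the sharper result that $F_n^--\L n+\L_3 n \Pto -\L(d-1)$ for $d \geq 2$, and that this sequence is almost surely bounded for $d \geq 3$. They use the theory of generators and a second-moment computation for undominated observations of small sum. For the almost sure upper bound when $d=2$ they quote~\cite{FN}. Fill~\cite{Fill} has since used Poisson approximation to find the limit law of the smallest sum of an undominated observation. None of these tools is needed here.
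\end{remark}

\subsection{Outline of the paper}

Sections~\ref{S:+} and~\ref{S:-} prove Theorems~\ref{T:+} and~\ref{T:-}; the proof of Theorem~\ref{T:W} is complete at the end of Section~\ref{S:proof-}. Section~\ref{S:counts} deduces the strong law for $R_n$ from the location of the frontier, and Section~\ref{S:time} transfers Theorem~\ref{T:W} to the times $T_m$. We do not reprove the finer auxiliary results of~\cite{FN}, such as the Gumbel limit for $F^+$ or the central limit theorems, since the width theorems do not require them.

\section{The process $F^+$}\label{S:+}

The argument in this section is the standard one for maxima; compare \cite{Kiefer} and \cite[Sec.~2 and Rem.~1.10]{FN}. For $b \geq 0$ let $q(b):=\P(X_+>b)=e^{-b}\sum_{j=0}^{d-1} b^j/j!$. For each real $c$,
\begin{equation}\label{tail}
n\,q(b_n(c)) \sim \frac{(\L n)^{d-1-c}}{(d-1)!}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:+}]
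(a)~By Lemma~\ref{L:formulas},
\[
\P(U_n>c) \leq n\,q(b_n(c)), \qquad \P(U_n \leq c) \leq \exp[-n\,q(b_n(c))].
\]
By~\eqref{tail}, the first bound tends to $0$ if $c>d-1$, and the second does so if $c<d-1$.

(b)~The same bounds show that the events $\{U_n>c\}$ are rare if $c>d$ and that the events $\{U_n \leq c\}$ are rare if $c<d-1$. By Lemma~\ref{L:dyadic}, almost surely all limit points lie in $[d-1,d]$.

Now fix $c \in (d-1,d)$. Almost surely, $U_n \leq c$ infinitely often, because by~(a) a subsequence converges a.s.\ to $d-1$. Also $U_n>c$ infinitely often, because by~\eqref{tail} the probabilities of the independent events $\{X^{(n)}_+>b_n(c)\}$ have infinite sum. Hence $U_n>c \geq U_{n+1}$ for infinitely many $n$, and for these $n$,
\[
b_n(c)<F_n^+ \leq F_{n+1}^+ \leq b_{n+1}(c)=b_n(c)+o(1).
\]
So $c$ is almost surely a limit point. Apply this to each rational $c \in (d-1,d)$, and recall that the set of limit points is closed.
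\end{proof}

\section{The process $F^-$}\label{S:-}

By Lemma~\ref{L:formulas}, $F_n^->b$ if and only if every $x \geq 0$ with $x_+ \leq b$ is dominated by one of the first $n$ observations. We estimate both this event and its complement by testing finitely many points.

\subsection{A stochastic lower bound on $F_n^-$}

\begin{proposition}\label{P:lower}
For $b \geq 0$,
\[
\P(F_n^- \leq b) \leq (b+2)^d \exp(-n e^{-b-d}).
\]
\end{proposition}

\begin{proof}
Suppose that $x \in \RS_n$ and $x_+ \leq b$. Rounding up each coordinate gives a point $z \in \RS_n$ with $z \in \{0,\dots,\lceil b \rceil\}^d$ and $z_+ \leq b+d$. There are at most $(b+2)^d$ such lattice points. By~\eqref{orthant}, each lies in $\RS_n$ with probability $(1-e^{-z_+})^n \leq \exp(-n e^{-b-d})$.
\end{proof}

\subsection{A stochastic upper bound on $F_n^-$}

\begin{proposition}\label{P:upper}
Let $d \geq 2$. For $b>0$ and every integer $k \geq 1$,
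\[
\P(F_n^->b) \leq k n e^{-b-b/k}+(n e^{-b})^{k+1}.
\]
\end{proposition}

\begin{proof}
Consider the $k+1$ points
\[
x^{(r)}:=\frac{b}{k}\,(r,\,k-r,\,0,\dots,0), \qquad r=0,\dots,k,
\]
all of which have sum $b$. If $F_n^->b$, each of them is dominated by one of the first $n$ observations. So one of two things happens.

(i)~Some observation dominates two of the points, say $x^{(r)}$ and $x^{(s)}$ with $r<s$. It then dominates $x^{(r)} \vee x^{(r+1)}$, whose sum is $b+b/k$. There are $n$ choices of the observation and $k$ choices of $r$, so this has probability at most $k n e^{-b-b/k}$.

(ii)~There are distinct indices $i_0,\dots,i_k \leq n$ with $x^{(r)} \prec X^{(i_r)}$ for every~$r$. By independence, this has probability at most $n^{k+1}e^{-(k+1)b}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:-}}\label{S:proof-}

Fix $\eps>0$ and an integer $k \geq 2/\eps$. For large $n$, the two propositions give
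\begin{align*}
\P(F_n^- \leq b_n(-\eps)) &\leq (\L n+2)^d \exp[-e^{-d}(\L n)^{\eps}],\\
\P(F_n^->b_n(\eps)) &\leq k n^{-1/k}+(\L n)^{-2}.
\end{align*}
Both sequences of events are rare, so $|F_n^--\L n| \leq \eps\L_2 n+O(1)$ a.s.\ by Lemma~\ref{L:dyadic}. Let $\eps \downarrow 0$ along a sequence. \qed

\subsection{Two remarks}

Neither remark is used elsewhere in the paper.

\begin{remark}
Proposition~\ref{P:upper} also repairs a step in the January 2019 version of~\cite{FN}. (We have not checked the corresponding step in the journal version.) The proof of Theorem~1.12(b) there uses the assertion that, for $a>1$, the $m$th largest of $X^{(1)}_+,\dots,X^{(n)}_+$ is almost surely eventually below $b_n(a/m)$. This fails when $a/m<d-1$, since by~\eqref{tail} the number of sums above that level is then binomial with mean tending to infinity. We too force many exceedances at once, but of prescribed points rather than of a hyperplane. Each then has probability $e^{-b}$, without the factor $b^{d-1}$ present in $q(b)$.
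\end{remark}

\begin{remark}
The same test points show that
\begin{equation}\label{sharp}
F_n^-=\L n-\L_3 n+O(1) \quad\text{a.s., for every } d \geq 2.
\end{equation}
This is proved in~\cite{FNS} for $d \geq 3$ and left open there for $d=2$.

For the lower bound, take $b=\L n-\L_3 n-d-\L(d+2)$ in Proposition~\ref{P:lower}; the resulting estimate is $O((\L n)^{-2})$.

For the upper bound, let $N_r$ count the observations among the first $n$ that dominate $x^{(r)}$ and no other $x^{(s)}$. If $F_n^->b$ and (i) fails, then every $N_r$ is positive. The $N_r$ are cell counts of a multinomial vector, so they are negatively associated~\cite{JP}; in particular, $\P(N_r \geq 1 \text{ for all } r) \leq \prod_r \P(N_r \geq 1)$. Since $\P(N_r=0) \geq (1-e^{-b})^n$, we obtain
\[
\P(F_n^->b) \leq k n e^{-b-b/k}+\exp[-(k+1)(1-e^{-b})^n].
\]
Take $b=\L n-\L_3 n+\L 3$ and $k=\lceil (\L n)^{1/2} \rceil$. Then $(1-e^{-b})^n \sim (\L n)^{-1/3}$, and the two terms are $\exp[-(1+o(1))(\L n)^{1/2}]$ and $\exp[-(1+o(1))(\L n)^{1/6}]$. Lemma~\ref{L:dyadic} now gives~\eqref{sharp}.
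\end{remark}

\section{Record counts}\label{S:counts}

To change time we need the strong law for $R_n$. In \cite[Thm.~4.2]{FN} it is derived from the mean and variance expansions of~\cite{BDHT}. We compare $R_n$ instead with the volume $V_n$ of $D_n$, whose growth we already know. In dimension one, $V_n$ is the sample maximum, and the martingale $R_n-V_n$ below is the one studied by Gouet, L\'opez, and Sanz~\cite{GLS}.

\begin{proposition}\label{P:count}
For every $d \geq 1$ we have $R_n \sim (\L n)^d/d!$ a.s.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:formulas}, $(F_n^-)^d/d! \leq V_n \leq (F_n^+)^d/d!$. Hence $V_n \sim (\L n)^d/d!$ a.s. Moreover, by~\eqref{orthant} and~\eqref{tail},
\[
\E V_n \leq \int_{x \geq 0} \min(1,n e^{-x_+})\,dx=\frac{(\L n)^d}{d!}+n\,q(\L n)=O((\L n)^d).
\]

Set $R_0=V_0=0$ and condition on the first $n-1$ observations. The increments
\[
R_n-R_{n-1}=\mathbf 1(X^{(n)} \in \RS_{n-1}), \qquad
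V_n-V_{n-1}=\int_{\RS_{n-1}} \mathbf 1(x \prec X^{(n)})\,dx
\]
have the same conditional mean $p_n:=\int_{\RS_{n-1}} e^{-x_+}\,dx$, so $R-V$ is a martingale. The first increment has conditional second moment $p_n$. For the second, the identity $2(x \vee y)_+=x_++y_++\|x-y\|_1$ and the arithmetic--geometric mean inequality give the conditional second moment
\[
\iint_{\RS_{n-1}^2} e^{-(x \vee y)_+}\,dx\,dy
\leq \iint_{\RS_{n-1}^2} \frac{e^{-x_+}+e^{-y_+}}{2}\,e^{-\|x-y\|_1/2}\,dx\,dy
\leq 4^d p_n.
\]
Both increments are nonnegative and martingale differences are orthogonal, so
\[
\E (R_n-V_n)^2 \leq (1+4^d)\sum_{i \leq n} \E p_i=(1+4^d)\E V_n=O((\L n)^d).
\]
By Chebyshev's inequality and the first Borel--Cantelli lemma, it follows that $(R_n-V_n)/(\L n)^d \to 0$ a.s.\ along $n_j:=2^{j^2}$. The proposition thus holds along $(n_j)$. It extends to all $n$ because $R$ is nondecreasing and $\L n_{j+1} \sim \L n_j$.
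\end{proof}

\section{Time change}\label{S:time}

Almost sure statements pass directly to the times $T_m$, but convergence in probability does not. For the latter, Fill and Naiman locate $\L T_m$ by means of a central limit theorem for $R_n$. The next lemma makes it unnecessary to locate $T_m$ so precisely. Its proof deletes one observation, a device familiar from Efron's identity for convex hulls~\cite{Efron}.

\begin{lemma}\label{L:delete}
If $c>d-1$, then $\P(F^+_{T_m}>b_{T_{m+1}}(c)) \to 0$ as $m \to \infty$.
\end{lemma}

\begin{proof}
Let $m \geq 3$, and write $b(n):=b_n(c)$, which increases in $n$. Fix $i$, delete $X^{(i)}$, renumber the remaining observations, and let $T'_m$ be the time of the $m$th record in the new sequence. Then $T'_m$ has the law of $T_m$ and is independent of $X^{(i)}$. The two sequences share their first $i-1$ terms, so $\{i \leq T_m\}=\{i \leq T'_m\}$. Every record other than $X^{(i)}$ remains a record after the deletion, so $T'_m \leq T_{m+1}$. Therefore
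\begin{align*}
\P(i \leq T_m,\ X^{(i)}_+>b(T_{m+1}))
&\leq \P(i \leq T'_m,\ X^{(i)}_+>b(T'_m))\\
&=\E[\mathbf 1(i \leq T_m)\,q(b(T_m))].
\end{align*}
Summing over $i$ and using $T_m \geq m$, we find
\[
\P(F^+_{T_m}>b(T_{m+1})) \leq \E[T_m\,q(b(T_m))] \leq \sup_{n \geq m} n\,q(b(n)),
\]
which tends to $0$ by~\eqref{tail}.
\end{proof}

\begin{theorem}[{cf.\ \cite[Thm.~5.6]{FN}}]\label{T:time}
For every $d \geq 1$ we have $F^+_{T_m} \sim (d!\,m)^{1/d} \sim F^-_{T_m}$ a.s. The width behaves as follows.
\smallskip

{\rm (a)~\underline{Typical behavior}:} For every $d \geq 1$ we have $W_{T_m}/\L m \Pto 1-d^{-1}$.
\smallskip

{\rm (b)~\underline{Almost sure behavior}:} For $d \geq 2$, the set of limit points of $W_{T_m}/\L m$ is almost surely $[1-d^{-1},1]$.
\end{theorem}

\begin{proof}
For $T_m \leq n<T_{m+1}$ we have $R_n=m$ and $F_n=F_{T_m}$, since a nonrecord does not change the dominated region. By Proposition~\ref{P:count}, almost surely and uniformly for $n$ in this range,
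\begin{equation}\label{clock}
\L n \sim (d!\,m)^{1/d} \qquad\text{and}\qquad \L_2 n \sim d^{-1}\L m.
\end{equation}
The first assertion now follows from $F_n^\pm \sim \L n$.

(b)~By~\eqref{clock}, $W_n/\L_2 n=(d+o(1))\,W_{T_m}/\L m$ uniformly in the same range. Apply Theorem~\ref{T:W}(b).

(a)~The case $d=1$ is trivial. For $d \geq 2$, part~(b) gives the lower bound. For the upper bound, Theorem~\ref{T:-} at $n=T_{m+1}-1$ and~\eqref{clock} show that $F^-_{T_m}=\L T_{m+1}+o(\L m)$ a.s. Fix $c>d-1$. By Lemma~\ref{L:delete}, with probability tending to~$1$,
\[
W_{T_m} \leq b_{T_{m+1}}(c)-F^-_{T_m}.
\]
The right side is almost surely $c\L_2 T_{m+1}+o(\L m)=(c/d+o(1))\L m$. Let $c \downarrow d-1$.
\end{proof}

\begin{remark}
In~\cite{FN}, the endpoints of the interval in part~(b) are obtained for $d \geq 2$, and the whole interval for $d \geq 5$. The cases $d=2,3,4$ are left open in Remark~5.7(a) there.
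\end{remark}

\end{document}
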